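# A first-order proof of unique continuation for stationary vacuum space-times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chruściel and Delay proved that a stationary Einstein metric is determined near a timelike boundary by its Cauchy data, and near anti-de Sitter infinity by its Fefferman–Graham data. We give one short proof of both statements. In parallel frames, the Bianchi identities give a first-order system for the difference of two solutions, with tangential part $d+\delta$. The identity $d^2=0$ and the Cauchy–Schwarz inequality then show that a nonzero difference cannot vanish to infinite order. The argument needs no Carleman estimate, elliptic estimate or earlier unique continuation theorem.

## 1. Introduction

### The theorem

Let $\Sigma$ be a closed manifold of dimension $n-1\ge1$, and let $N=\mathbb R_t\times\Sigma$. On $(0,\ell]\times N$ consider a metric
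$$g=f^{-2}\big(dx^2+G(x)\big).\tag{1}$$
Here $G(x)$, $0\le x\le\ell$, is a family of $t$-independent Lorentzian metrics on $N$ for which $\partial_t$ is timelike. A prime denotes $\partial_x$. There are two cases.

**(I) Finite boundary.** Here $f=1$, $G$ is smooth up to $x=0$, and $\operatorname{Ric}(g)=\lambda g$ for a fixed $\lambda\in\mathbb R$. The *data* of $g$ are $G(0)$ and $G'(0)$.

**(II) Conformal infinity.** Here $f=x$ and $\operatorname{Ric}(g)=-ng$. The family $G$ is smooth for $x>0$ and has an asymptotic expansion
$$G\sim G_0+\sum_{k\ge2}\sum_{j=0}^{j_k}x^k(\log x)^j\,G_{k,j}\tag{2}$$
with smooth coefficients, which may be differentiated term by term. The *data* of $g$ are $G_0$ and the undetermined term $G_n:=G_{n,0}$.

**Theorem 1** (Chruściel–Delay). *In either case, two such metrics $g,\tilde g$ with the same data are equal.*

This is Theorems 1.1 and 1.4 of [CD], written in normal coordinates with $\Sigma=\partial M$.

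Theorem 1.1 there concerns two smooth stationary Einstein metrics on $\mathbb R\times M$, with $\partial M$ compact and $\partial_t$ timelike near the boundary. They have the same first and second fundamental forms on $\mathbb R\times\partial M$, and the conclusion is that they are isometric near it. The normal exponential map of each metric commutes with time translations, so by compactness it puts that metric in the form (I) on a uniform collar. By Theorem 1, one exponential map composed with the inverse of the other is the required isometry.

Theorem 1.4 there concerns $C^2$-compactifiable stationary Einstein metrics with smooth conformal infinity and the same class $[(G_0,G_n)]$. Such metrics have the form (II) by [CD2, Theorem 7.1] and [FG]. This is how $G_n$ is defined, and we take it as the setting of the theorem, as [CD] does. Equality of the classes means that the data agree for suitable conformal factors, so Theorem 1 applies.

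### Previous proofs

In Riemannian signature the theorem is due to Biquard [B] and to Anderson and Herzlich [AH], who also obtain local versions. Anderson and Herzlich construct special elliptic gauges and apply the uniqueness theorems of Calderón and Mazzeo. Biquard derives a second-order elliptic equation for the second fundamental form. Its error terms contain two derivatives of the metric and of the mean curvature. He absorbs them using weighted Hardy inequalities and Mazzeo's Carleman estimate [M], strengthened to control second derivatives.

Chruściel and Delay split the stationary Einstein equations on the orbit space, derive three coupled elliptic equations, and adapt Biquard's argument to them.

Another method couples a second-order equation for the curvature to transport equations, and again applies Carleman estimates. See Alexakis [A], Wong and Yu [WY], and recently Jin and Wang [JW]. Holzegel and Shao [HS] treat non-stationary anti-de Sitter space-times in this way, under a null convexity condition that is not assumed here.

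### What is new

The contribution is the proof, which makes three simplifications.

1. The Bianchi identities are used as they stand. No second-order equation is formed, so the error terms contain no derivatives of the unknowns.
2. All the analysis is in Lemma 2, which covers both cases. In its proof, $d^2=0$ takes the place of an elliptic estimate.
3. There is no reduction to the orbit space. Stationarity enters through one observation: on $t$-independent forms, the Lorentzian codifferential agrees with a Riemannian one up to terms of order zero.

Several ingredients are borrowed. Parallel frames are compared as in [WY]. The first-order system for frame, connection and curvature is familiar from Friedrich's work on the evolution problem [F]. Lemma 2 uses the logarithmic convexity method of Agmon and Nirenberg [AN], which was applied to instantons in [DK] and to coupled PDE–ODE systems for geometric flows by Kotschwar [K]. Unique continuation for inequalities involving $d$ and $\delta$ goes back to [AKS].

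Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 is a supplement. It recovers the remaining theorems of [CD], and shows that the Killing data there need not be independent of time.

## 2. A lemma on $d+\delta$

Let $\gamma(x)$, $0<x\le\ell$, be a smooth family of Riemannian metrics on a closed manifold, with $|\gamma'|_\gamma$ bounded. Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the $L^2$ product and norm of $\gamma(x)$, and let $\delta$ be the adjoint of $d$. For a pair $u=(p,w)$ of finite lists of differential forms, possibly of mixed degree, put
$$Au=\big(0,(d+\delta)w\big).$$
The letter $C$ denotes constants independent of $x$.

**Lemma 2.** *Let $u(x)$, $0<x\le\ell$, be a smooth family of such pairs with*
$$\|u'-Au\|\le \frac Cx\,\|u\|.\tag{3}$$
*If $\|u\|=O(x^k)$ for every $k$, then $u\equiv0$.*

*Proof.* Suppose $u(x_1)\ne0$. Let $(x_0,x_1]$ be the largest interval of this form on which $H:=\|u\|^2$ is positive. On it put
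$$F=\langle Au,u\rangle/H,\qquad v=Au-Fu.$$
Then $v\perp u$, so $\langle Au,v\rangle=\|v\|^2$. Since $d^2=0$, we have $dw\perp\delta w$, and therefore
$$\|dw\|\le\|Au\|\le\|v\|+|F|\,\|u\|.\tag{4}$$

Now differentiate $H$ and $FH=2\langle dw,w\rangle$. The operator $d$ does not depend on $x$, and $\gamma'$ is bounded. Hence
$$H'=2\langle u',u\rangle+O(H),\qquad (FH)'=2\langle u',Au\rangle+O\big(\|dw\|\,\|u\|\big).$$
Using $HF'=(FH)'-FH'$, then (4) and (3), we get
$$\begin{aligned}
HF'&\ge 2\langle u',v\rangle-C\|v\|\,\|u\|-C|F|H\\
&\ge 2\|v\|^2-Cx^{-1}\|v\|\,\|u\|-C|F|H.
\end{aligned}$$
Completing the square gives
$$F'\ge -c\,\big(|F|+x^{-2}\big)$$
for a constant $c>0$.

Suppose $F(x)>0$. Let $y$ be the first zero of $F$ in $[x,x_1]$, or $y=x_1$ if there is none. On $[x,y]$ we have $\frac{d}{ds}\big(e^{cs}F(s)\big)\ge-ce^{c\ell}s^{-2}$. Integration gives $F(x)\le e^{c\ell}\big(|F(x_1)|+c/x\big)$.

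Thus $F\le C/x$ on all of $(x_0,x_1]$. By (3), $H'/H\le 2F+C/x\le m/x$ for some $m$, so
$$H(x)\ge H(x_1)\,(x/x_1)^m\qquad(x_0<x\le x_1).$$
This forces $x_0=0$, and then contradicts the assumed decay. ∎

## 3. Proof of Theorem 1

In local coordinates, call a function *flat* if it and all its derivatives are $O(x^k)$ for every $k$. Call it *tame* if it stays bounded under any number of applications of $f\partial_x$ and of the coordinate derivatives of $N$. In both cases $G$, $G^{-1}$ and $G'$ are tame. A tame function times a flat one is flat.

### Step 1. The difference $G-\tilde G$ is flat

This is the standard formal computation (see [FG]), included for completeness. In case (I), the tangential Einstein equation is
$$G''=2\operatorname{Ric}(G)-2\lambda G+G'G^{-1}G'-\tfrac12(\operatorname{tr}_GG')\,G'.$$
It determines the Taylor series of $G$ from the data.

In case (II), put $D=x\partial_x$ and $\tau=\operatorname{tr}_G DG$. The tangential and normal Einstein equations are
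$$\begin{aligned}
D(D-n)G-\tau G&=2x^2\operatorname{Ric}(G)+(DG)G^{-1}(DG)-\tfrac12\tau\,DG,\\
(D-2)\tau&=-\tfrac12\operatorname{tr}\big((G^{-1}DG)^2\big).
\end{aligned}$$
Say that $x^k(\log x)^j$ has order $k$. If the two expansions differ, let $b\neq0$ be the sum of the terms of lowest order in $G-\tilde G$. That order $k$ is at least $2$.

Since $G-G_0$ and $\tilde G-G_0$ have order at least $2$, the right-hand sides for the two metrics differ only at orders greater than $k$. So, with $\beta=\operatorname{tr}_{G_0}Db$,
$$D(D-n)b=\beta G_0,\qquad (D-2)\beta=0.$$
The trace of the first equation is $(D-2n)\beta=0$. As $n\ge2$, it follows that $\beta=0$. Then $D(D-n)b=0$, which forces $b=x^n(G_n-\tilde G_n)=0$, a contradiction.

### Step 2. The equations in a parallel frame

Indices $i,j,k$ now run from $0$ to $n-1$, and $a,b,c$ from $0$ to $n$. Over a relatively compact coordinate patch of $\Sigma$, choose a $t$-independent $G(0)$-orthonormal frame $e_i$ of $TN$. Extend it in $x$ by
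$$e_i'=-\tfrac12G^{-1}G'e_i.\tag{5}$$
It remains $G(x)$-orthonormal. Let $\theta^i$ be the dual coframe, and put $e_n=\partial_x$.

The frame $\varepsilon_a=fe_a$ satisfies $g(\varepsilon_a,\varepsilon_b)=\eta_{ab}$, where $\eta=\operatorname{diag}(-1,1,\dots,1)$. The field $\varepsilon_n$ is geodesic, and (5) says that $\nabla_{\varepsilon_n}\varepsilon_i=0$.

Define matrices $\Gamma_a=(\Gamma_{ab}^c)$ by $\nabla_{\varepsilon_a}\varepsilon_b=\Gamma_{ab}^c\varepsilon_c$, so that $\Gamma_n=0$. Let $R_{ab}$ be the matrix of the curvature endomorphism $R(\varepsilon_a,\varepsilon_b)$ in this frame. Then
$$\begin{aligned}
f\,e_i'&=-f'e_i-\Gamma_{in}^j\,e_j,\\
f\,\Gamma_i'&=R_{ni}-\Gamma_{in}^j\,\Gamma_j,\\
f\,(e_aR_{bc}+e_bR_{ca}+e_cR_{ab})&=\Gamma*R,\\
f\,\eta^{ab}e_aR_{bc}&=\Gamma*R.
\end{aligned}\tag{6}$$
Here vector fields act on matrices entry by entry, and $\Gamma*R$ denotes bilinear expressions with universal constant coefficients.

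The first line is the torsion identity $[\varepsilon_n,\varepsilon_i]=-\nabla_{\varepsilon_i}\varepsilon_n$. The second is the definition of $R(\varepsilon_n,\varepsilon_i)$. The third is the second Bianchi identity. The fourth is its contraction $\operatorname{div}R=0$, which holds because $\nabla\operatorname{Ric}=0$.

Make the same construction for $\tilde g$, **starting from the same frame at $x=0$**. Put
$$S_{ab}=R_{ab}-\tilde R_{ab},\qquad z=\big(e-\tilde e,\ \Gamma-\tilde\Gamma,\ S\big).$$
The first entry of $z$ consists of coordinate components. In the other two, each metric is expressed in its own frame. Thus $z$ is a finite list of $t$-independent functions.

The linear equation (5) has tame coefficients, so by Gronwall's inequality the frames and coframes are tame. By Step 1, $e-\tilde e$ solves a linear equation with flat source and zero initial value. So it is flat, and so is $\theta-\tilde\theta$. By Koszul's formula and the definition of curvature, $\Gamma$ and $R$ are polynomials in $f,f',e,\theta$ and their derivatives along $f\partial_x$ and $N$. Hence **$e,\theta,\Gamma,R$ are tame for both metrics, and $z$ is flat.**

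### Step 3. Subtraction

Write $P\approx Q$ if $|P-Q|\le C|z|/x$ pointwise. The right-hand sides of (6) are polynomials in bounded quantities, so for the two metrics they differ by $O(|z|)$. On the left,
$$e_aR_{bc}-\tilde e_a\tilde R_{bc}=e_aS_{bc}+(e_a-\tilde e_a)\tilde R_{bc}.$$
The last term is $O(|z|)$, because $e_a-\tilde e_a$ is tangent to $N$. Since $1/f\le C/x$, subtraction gives
$$\begin{gathered}
(e-\tilde e)'\approx0,\qquad(\Gamma-\tilde\Gamma)'\approx0,\\
e_aS_{bc}+e_bS_{ca}+e_cS_{ab}\approx0,\qquad \eta^{ab}e_aS_{bc}\approx0.
\end{gathered}\tag{7}$$

### Step 4. Stationarity

Everything is independent of $t$, so we may replace $N$ by the closed manifold $(\mathbb R/\mathbb Z)\times\Sigma$. Reverse the sign of $G$ in the direction of $\partial_t$:
$$\gamma^{-1}=G^{-1}+\frac{2\,\partial_t\otimes\partial_t}{|G(\partial_t,\partial_t)|}.$$
The metrics $\gamma(x)$ are Riemannian, and $\gamma,\gamma^{-1},\gamma'$ are tame. In coordinates, their codifferential is
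$$\delta\omega=-\gamma^{\mu\nu}\iota_{\partial_\mu}\partial_\nu\omega+O(|\omega|).$$
If $\partial_t\omega=0$, we may replace $\gamma^{\mu\nu}$ here by $G^{\mu\nu}=\eta^{ij}e_i^\mu e_j^\nu$.

Consider the matrix-valued forms on $N$
$$E=S_{ni}\,\theta^i,\qquad B=\tfrac12S_{ij}\,\theta^i\wedge\theta^j.$$
The first derivatives of the $\theta^i$, including $(\theta^i)'$, are bounded, so terms in which a derivative falls on a $\theta^i$ are $\approx0$. In particular,
$$\delta E\approx-\eta^{ij}e_iS_{nj},\qquad \delta B\approx-\eta^{ij}(e_iS_{jk})\,\theta^k.$$
The cyclic relation in (7), with $(a,b,c)=(n,i,j)$ and $(i,j,k)$, says
$$B'\approx dE,\qquad dB\approx0.$$
The last relation in (7), with $c=k$ and $c=n$, says
$$E'\approx\delta B,\qquad\delta E\approx0.$$
Together these give
$$(E+B)'\approx(d+\delta)(E+B).\tag{8}$$

### Step 5. Conclusion

Take a finite partition of unity $\chi_\sigma$ on $\Sigma$, subordinate to patches as in Step 2, with corresponding lists $z_\sigma$.

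On an overlap, the two frames are related by a matrix $L$. By (5), $L$ is independent of $x$ and is the same for both metrics. So $e-\tilde e$, $\Gamma-\tilde\Gamma$ and $S$ transform linearly, apart from terms in $\Gamma-\tilde\Gamma$ that are linear in $f(e_i-\tilde e_i)L$. Hence the $|z_\sigma|$ are mutually comparable wherever the supports of the $\chi_\sigma$ meet.

Let $p$ list the components of $\chi_\sigma(e-\tilde e)$ and $\chi_\sigma(\Gamma-\tilde\Gamma)$, and let $w$ list the entries of $\chi_\sigma(E+B)$, over all patches. Then $u=(p,w)$ is globally defined and flat, and $|z_\sigma|\le C|u|$ on the support of $\chi_\sigma$. Derivatives of the $\chi_\sigma$ therefore contribute only $O(|u|)$, and (7) and (8) give
$$|u'-Au|\le C|u|/x.$$
By Lemma 2, $u=0$. Thus $e_i=\tilde e_i$, and so $G=\tilde G$. This proves Theorem 1. ∎

**Remark.** For Riemannian metrics $G(x)$ on any closed manifold $N$, the same proof works with $\gamma=G$. It gives Theorems 1 and 4 of [B] for compact boundaries.

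## 4. Supplement: linearized solutions and Killing fields

Let $g$ be as in (I) or (II). By a *linearized solution* we mean a family $h(x)$ of symmetric tensors on $N$ such that $f^{-2}h$ solves the Einstein equation linearized at $g$. It is assumed to have the same boundary regularity as $G$, and its data are defined in the same way. It may be complex and may depend on $t$. Flatness is now understood locally in $t$.

Step 1 is local, does not use stationarity, and applies equally to the linearized equations. So a linearized solution with zero data is flat.

**Theorem 3.** *If a linearized solution has zero data and satisfies $\partial_th=\mu h$ for some $\mu\in\mathbb C$, then $h=0$.*

The case $\mu=0$ contains Theorem 1.2 and Remark 1.5 of [CD].

*Proof.* Apply Step 2 to $G+sh$, treating the real and imaginary parts of $h$ separately. The initial frame can be kept fixed, since $h(0)=0$. The first three lines of (6) hold for every metric of the form (1), and the fourth holds up to $O(s^2)$.

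Differentiate at $s=0$. The variation $z=(\dot e,\dot\Gamma,\dot R)$ is flat and satisfies (7), with variations in place of differences. It depends linearly on $h$, and the construction commutes with time translations, so $\partial_tz=\mu z$. Thus $e^{-\mu t}z$ is independent of $t$. It also satisfies (7), because derivatives of the exponential produce only terms of order zero.

Steps 4 and 5, applied to its real and imaginary parts together, give $\dot e=0$. Hence $h=0$. ∎

**Corollary 4.** *Let $X$ be a vector field near $x=0$, possibly depending on $t$. If $\mathcal L_Xg$ is flat, then $X$ differs by a flat field from a Killing field of $g$.*

*Proof.* Write $X=\alpha f\partial_x+\nu$, with $\nu$ tangent to $N$. The normal, mixed and tangential parts of $f^2\mathcal L_Xg$ are
$$2f\alpha',\qquad G\nu'+f\,d\alpha,\qquad h=\mathcal L_\nu G+\alpha\,(fG'-2f'G).\tag{9}$$
The first two are flat. Integrating them in $x$ shows that, after changing $X$ by a flat field,
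$$\alpha=\alpha_0,\qquad \nu=\nu_0-\int_0^x f\,G^{-1}d\alpha_0\,ds\tag{10}$$
for some smooth $\alpha_0,\nu_0$ on $N$. The first two parts of (9) now vanish, and $h$ is a flat linearized solution. We must show that $h=0$.

If $n=2$, the Ricci tensor determines the curvature, so $\dot R=0$. Then (7) gives $|z'|\le C|z|/x$ along each $x$-line, and flatness gives $z=0$.

If $n\ge3$, the fields (10) with flat $h$ form a finite-dimensional space. In case (I), this is because the Killing identity $\nabla^2X=R*X$ holds at $x=0$. So $(\alpha_0,\nu_0)$ is determined by $(X,\nabla X)$ at one point of each component of $N$. In case (II), $h(0)=0$ reads $\mathcal L_{\nu_0}G_0=2\alpha_0G_0$. So $\nu_0$ is a conformal Killing field, and it determines $\alpha_0$.

The corresponding tensors $h$ therefore form a finite-dimensional space, which is invariant under $\partial_t$. If it were nonzero, its complexification would contain an eigenvector of $\partial_t$, contrary to Theorem 3. ∎

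In case (I), the Killing initial data equations of [CD] for $(\alpha_0,\nu_0)$ are exactly $h(0)=h'(0)=0$ for the field (10). So all such data extend to Killing fields, and $t$-independent data give $t$-independent fields. This contains [CD, Theorem 1.3].

In case (II), let $\nu_0$ be a Killing field of some representative $G_0$ of conformal infinity, and use the normal form (1) for that representative. If $\mathcal L_{\nu_0}G_n=0$, the $x$-independent extension $X$ of $\nu_0$ gives a linearized solution $h=\mathcal L_{\nu_0}G$ with zero data. Then $\mathcal L_Xg$ is flat by Step 1. Flatness does not depend on the choice of normal form, so $\nu_0$ extends to a Killing field by Corollary 4.

Conversely, for a Killing field with boundary value $\nu_0$, all three parts of (9) vanish. This gives in turn $\alpha'=0$, then $\alpha=0$ (from $h(0)=0$), then $\nu'=0$, and finally $\mathcal L_{\nu_0}G(x)=0$. In particular $\mathcal L_{\nu_0}G_n=0$. This proves [CD, Theorem 1.6].

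## References

[A] S. Alexakis, *Unique continuation for the vacuum Einstein equations*, arXiv:0902.1131.

[AH] M. T. Anderson and M. Herzlich, *Unique continuation results for Ricci curvature and applications*, J. Geom. Phys. 58 (2008), 179–207; erratum, 60 (2010). arXiv:0710.1305.

[AKS] N. Aronszajn, A. Krzywicki and J. Szarski, *A unique continuation theorem for exterior differential forms on Riemannian manifolds*, Ark. Mat. 4 (1962), 417–453.

[AN] S. Agmon and L. Nirenberg, *Lower bounds and uniqueness theorems for solutions of differential equations in a Hilbert space*, Comm. Pure Appl. Math. 20 (1967), 207–229.

[B] O. Biquard, *Continuation unique à partir de l'infini conforme pour les métriques d'Einstein*, Math. Res. Lett. 15 (2008), 1091–1099. arXiv:0708.4346.

[CD] P. T. Chruściel and E. Delay, *Unique continuation and extensions of Killing vectors at boundaries for stationary vacuum space-times*, J. Geom. Phys. 61 (2011), 1249–1257. arXiv:1102.0114.

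[CD2] P. T. Chruściel and E. Delay, *Non-singular, vacuum, stationary space-times with a negative cosmological constant*, Ann. Henri Poincaré 8 (2007), 219–239. arXiv:gr-qc/0512110.

[DK] S. K. Donaldson and P. B. Kronheimer, *The Geometry of Four-Manifolds*, Oxford University Press, 1990, §4.3.

[F] H. Friedrich, *Hyperbolic reductions for Einstein's equations*, Class. Quantum Grav. 13 (1996), 1451–1469.

[FG] C. Fefferman and C. R. Graham, *Conformal invariants*, Astérisque, hors série (1985), 95–116.

[HS] G. Holzegel and A. Shao, *The bulk-boundary correspondence for the Einstein equations in asymptotically Anti-de Sitter spacetimes*, arXiv:2207.14217.

[JW] Y. Jin and Z. Wang, *A geometric Calderón problem for differential forms*, arXiv:2611.24903.

[K] B. Kotschwar, *A short proof of backward uniqueness for some geometric evolution equations*, arXiv:1501.00946.

[M] R. Mazzeo, *Unique continuation at infinity and embedded eigenvalues for asymptotically hyperbolic manifolds*, Amer. J. Math. 113 (1991), 25–45.

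[WY] W. W.-Y. Wong and P. Yu, *On strong unique continuation of coupled Einstein metrics*, arXiv:0904.0465.
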